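\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\Or}{\mathbf{O}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
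\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Homotopy groups of moduli over a real curve]{The first two homotopy groups of the moduli spaces of vector bundles over a real algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the fundamental group and the second homotopy group of the moduli spaces of polystable real and quaternionic bundles with fixed determinant, for every rank, degree and topological type, on any real curve of genus at least two. The second homotopy group vanishes when the greatest common divisor of the rank and the degree is at least three. When this divisor is two, the number of generators can grow exponentially with the number of real circles.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the topology of moduli of vector bundles on a compact Riemann surface goes back to two papers. Narasimhan and Seshadri \cite{NS} identified polystable bundles with unitary representations, and Atiyah and Bott \cite{AB} used the Yang--Mills functional to compare the moduli space with the classifying space of a gauge group. If the rank and the degree are coprime, this comparison gives the homotopy groups in a range of dimensions. Daskalopoulos and Uhlenbeck \cite{DU} extended it to the open set of stable bundles in any degree. The singular moduli spaces are harder to reach. Fundamental groups of representation spaces of surface groups are found in \cite{BLR}, and higher homotopy groups have been obtained for representations of free groups \cite{FLR,GLR}.

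The corresponding theory over a real algebraic curve was set up by Biswas, Huisman and Hurtubise \cite{BHH}. Their final theorem tabulates $\pi_1$ and $\pi_2$ of the moduli spaces of real and quaternionic bundles of rank $n$ and degree $k$ in genus $g$, when $n$ and $k$ are coprime and $(n-1)(g-1)>2$, with partial information in lower genus. Since then, Liu and Schaffhauser \cite{LS} and Baird \cite{Ba1} have found the mod $2$ Betti numbers in the coprime case. West \cite{We} has given homotopy decompositions of the gauge groups, and noted a discrepancy with the tables of \cite{BHH}. Still in the coprime case, Baird \cite{Ba2} has studied the fundamental group for fixed determinant, finding that it need not be abelian in rank two, and Baird and Hu \cite{BH} have identified the three--manifolds which arise for $n=g=2$. Without coprimality, the connected components of the real locus have been determined by Schaffhauser and Scognamiglio \cite{SS}.

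The aim of this paper is to remove both hypotheses from the theorem of \cite{BHH}. Theorem \ref{main} gives $\pi_1$ and $\pi_2$ of the moduli space of polystable bundles with fixed determinant for all $g\geq2$, all $n\geq 2$, all $k$ and all topological types. The answer is governed by $m=\gcd(n,k)$. If $m\geq2$, the fundamental group has order at most two, and if $m\geq3$ the second homotopy group is zero. For $m=2$ the singularities create new spheres: for real bundles on a curve with $r\geq1$ real circles, with $(n,g)\neq(2,2)$, the group $\pi_2$ has a quotient $(\Z/2)^{2^\nu-\nu-1}$, where $\nu$ is $r$, $r-1$ or $r-2$. If $m=1$ and $(n,g)$ is $(2,3)$ or $(3,2)$, the critical points of index three contribute, and for $(2,3)$ the group $\pi_2$ can fail to be finitely generated.

We begin with the gauge groups. This part overlaps with \cite{We} and \cite{Ba2}, but we need explicit generators. It also corrects the table of \cite{BHH} in the range treated there, for two reasons: the class coming from $\pi_3(\SU_n)$ usually has finite order, and the gauge group is twisted along any real circle over which the bundle is not orientable. We then turn to the singular moduli spaces. Their fundamental groups are obtained by dividing by stabilisers, as in Armstrong's theorem \cite{Ar}. Their second homotopy groups are computed from the reflections in subbundles of slope $k/n$, and from certain tori and spheres attached to these reflections. Finally, the critical points of index three are handled by a Porteous formula.

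Some questions are left open. If the determinant is allowed to vary, $\pi_2$ is unchanged, and we determine $\pi_1$ except for $n=g=2$ and $k$ odd, where we describe it only as an extension of $\Z^2$ by a known group. We do not treat the higher homotopy groups of the singular spaces.

\section{Real curves, vector bundles and their moduli}

\subsection{Topological types}

Let $X$ be a compact connected Riemann surface of genus $g\geq2$ with an anti--holomorphic involution $\sigma$, and put $\Sigma=X/\sigma$. Denote the fixed circles by $\gamma_1,\dots,\gamma_r$, and choose $p_i\in\gamma_i$. Following \cite{BHH}, we say that $X$ has \emph{type 0} if $r=0$, \emph{type I} if $r>0$ and $\Sigma$ is orientable, and \emph{type II} otherwise. In type I one has $r\leq g+1$ and $r\equiv g+1$ mod $2$. In types 0 and II the surface $\Sigma$ is not orientable and $r\leq g$.

A \emph{real} (respectively, \emph{quaternionic}) bundle is a Hermitian bundle $E$ with an antilinear isometric lift of $\sigma$ whose square is $1$ (respectively, $-1$). Subbundles, connections and gauge transformations will be invariant under this lift. For real $E$, let $t_i(E)\in\Z/2$ be the first Stiefel--Whitney number of the fixed bundle $E_\R$ over $\gamma_i$, and put $t(E)=(t_1(E),\dots,t_r(E))$. We call $\gamma_i$ \emph{odd} or \emph{even} according as $t_i(E)$ is $1$ or $0$. There are $b$ odd circles and $c=r-b$ even ones.

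By \cite[Section 4]{BHH}, smooth real bundles are classified by the rank $n$, the degree $k$ and $t(E)$, subject only to $\sum t_i(E)\equiv k$ mod $2$. Quaternionic bundles are classified by $n$ and $k$, subject only to $k+n(g-1)$ being even, and to $n$ being even if $r>0$. Hence any admissible splitting of the invariants of $E$ comes from an orthogonal splitting of $E$, unique up to gauge transformations.

On a curve of type 0 there is a quaternionic line bundle of degree $g-1$, and tensoring by it turns quaternionic bundles into real ones. So \emph{quaternionic bundles will be considered only when $r>0$}, unless we say otherwise.

Call a bundle a \emph{double} if it is smoothly isomorphic to $F_0\oplus\sigma^*\overline{F_0}$, for a complex bundle $F_0$, with the lift exchanging the summands. This holds exactly when the rank and degree are even and, in the real case, $t=0$. A double has a circle of gauge transformations $(z,\overline z)$ passing through $-1$. We write
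$$m=\gcd(n,k),\qquad n=mn_0,\qquad k=mk_0 .$$

\subsection{Connections and moduli}

Let $\cA$ be the affine space of unitary connections on $E$, let $\cG=\cG(E)$ be the unitary gauge group, and let $\cN=\cN(E)$ be the set of connections of constant central curvature, with the usual Sobolev completions. The moduli space of polystable bundles of the topological type of $E$ is
$$\cM=\cN/\cG .$$
We use the following facts from \cite{BHH,LS,Ba1,Sc}.

The open set $\cA^{ss}$ of semistable connections retracts equivariantly onto $\cN$. Its complement is a locally finite union of Harder--Narasimhan strata. The stratum with successive quotients of ranks $n_i$ and degrees $k_i$ is a submanifold of codimension
\begin{equation}\label{codim}
\sum_{i<j}\big(n_jk_i-n_ik_j+n_in_j(g-1)\big).
\end{equation}
The part of a two--step stratum on which the subbundle $F_1$ and the quotient $F_2$ have given topological types retracts equivariantly onto
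\begin{equation}\label{stratum}
\cG\times_{\cG(F_1)\times\cG(F_2)}\big(\cN(F_1)\times\cN(F_2)\big),
\end{equation}
and its normal space is $H^1(X,F_1^*\otimes F_2)^\sigma$.

The stabiliser $\Stab(A)$ of $A\in\cN$ is a product of orthogonal, unitary and symplectic groups. The quotient of $\cN$ by a based gauge group, which acts freely, is a compact real algebraic set of representations, on which the remaining compact group acts algebraically. Such an action admits an equivariant cell decomposition \cite{PS}. Thus $\cN$ is a $\cG$--CW complex with finitely many orbits of cells.

\begin{lem}\label{conn}
The space $\cN$ is non-empty and path connected. It is simply connected unless $n=g=2$ and $k$ is odd. It is $2$--connected unless $E$ is real and either $n=g=2$, or $m=1$, $r>0$ and $(n,g)\in\{(2,3),(3,2)\}$.
\end{lem}

\begin{proof}
All terms of \eqref{codim} are positive, and those with $i=1$ add up to
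$$(nk_1-n_1k)+n_1(n-n_1)(g-1)\ \geq\ m+(n-1)(g-1).$$
If $r=0$, all degrees are even, so $nk_1-n_1k\geq2$. A line bundle, or a quaternionic bundle of rank two, has no unstable strata. The lemma follows by general position in $\cA$.
\end{proof}

Let $J$ be the identity component of the real Jacobian, a torus of dimension $g$. The determinant maps $\cM$ to a translate of $J$. Tensoring by $J$ shows that this map is a fibre bundle, and that all components of its fibres are homeomorphic. Let $\cM^0$ be such a component. Then
\begin{equation}\label{fixdet}
\pi_2(\cM^0)=\pi_2(\cM),\qquad \pi_1(\cM^0)=\ker\big(\pi_1(\cM)\to\pi_1(J)\big).
\end{equation}

\subsection{Families of real bundles}

A family $\bE$ of real bundles over a finite complex $Z$ gives real vector bundles $\bE_{p_i}$ on $Z$, by taking the fixed part of the fibre at $p_i$. It also gives the index $\ind\bE\in KO(Z)$ of its Cauchy--Riemann operators, which depends only on the smooth family and satisfies excision \cite{AS}. A gauge transformation $a$ defines a family $\bE_a$ over the circle. We obtain characters of $\pi_0(\cG)$ with values in $\Z/2$:
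$$s_i(a)=w_1\big((\bE_a)_{p_i}\big),\qquad \phi_E(a)=w_1(\ind\bE_a).$$
Thus $s_i(a)$ records the sign of $\det a$ on $\gamma_i$. We write $\lambda$ for the M\"obius bundle on a circle.

The gauge group $\cG_1$ of a real line bundle consists of the maps $f:X\to\U_1$ with $f\circ\sigma=\overline f$. Its components are contractible, and
$$\Lambda:=\pi_0(\cG_1)\cong\Z^g\times\{\pm1\},\qquad \Lambda/\{\pm1\}=\pi_1(J)=H_1(X,\Z)^\sigma .$$
Each loop of real line bundles has a class in $\Lambda$. Let $h_i$ be the class of the loop $\cO(p-p_i)$, $p\in\gamma_i$. For a loop $\delta$ in the interior of $\Sigma$, let $e_\delta$ be the class of the loop $\cO(q+\sigma(q))$, with $q$ lying over $\delta$. The canonical meromorphic sections show that $s_j(h_i)=\delta_{ij}$ and $s_j(e_\delta)=0$. By the Abel--Jacobi theorem, the images of $h_i$ and $e_\delta$ in $H_1(X,\Z)^\sigma$ are the classes of $\gamma_i$ and of the preimage of $\delta$. In type I these classes generate $H_1(X,\Z)^\sigma$.

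The orientation formulae \eqref{phi} below are known \cite{Cr,OT}. We include the proof because we also need \eqref{local}.

\begin{lem}
Let $\bE$ be a family over $Z$. In $KO(Z\times\gamma_i)$,
\begin{equation}\label{local}
\ind\big(\bE(p-p_i)\big)-\ind\bE\ =\ \bE_\R|_{Z\times\gamma_i}\otimes\lambda-\bE_{p_i}.
\end{equation}
For a real line bundle $N$,
\begin{equation}\label{phi}
\phi_N(h_i)=t_i(N)+1,\qquad \phi_N(e_\delta)=\langle w_1(\Sigma),\delta\rangle,\qquad \phi_N(-1)=\chi(N).
\end{equation}
\end{lem}

\begin{proof}
Both $\bE(p-p_i)$ and $\bE$ contain $\bE(-p_i)$, and the quotients are their fibres at $p$ and at $p_i$ respectively. As $p$ varies, the real lines $\cO(p-p_i)|_p$ form the bundle $T\gamma_i\otimes\cO(-p_i)_\R\cong\lambda$. This proves \eqref{local} and the first formula of \eqref{phi}. Twisting by $q+\sigma(q)$ adds to the index a complex line, the fibre at $q$. Its monodromy is antilinear exactly when $\delta$ reverses orientation. Finally, the loop $-1$ tensors the index by $\lambda$.
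\end{proof}

\section{The topology of the gauge groups}

From now on $n\geq2$. Put $\Gamma=\pi_0(\cG)$, and let $\SG$ be the kernel of $\det:\cG\to\cG_1$. Then $\pi_0(\SG)$ is the kernel of $\det:\Gamma\to\Lambda$, and $\pi_j(\SG)=\pi_j(\cG)$ for $j\geq1$.

The group $\SG$ consists of the sections of a family of groups over $\Sigma$, with fibre $\SU_n$ in the interior and $\SO_n$ or $\Sp_{n/2}$ on the boundary. Let $\cL_i$ be the group of sections over $\gamma_i$. As $\SU_n$ is simply connected, restriction is surjective, and we have a fibration
\begin{equation}\label{restr}
\cK\longrightarrow\SG\longrightarrow\prod_{i=1}^r\cL_i .
\end{equation}
The group $\SU_n$ is $2$--connected, and complex conjugation acts trivially on $\pi_3(\SU_n)=\Z$. Obstruction theory therefore gives, with constant coefficients,
\begin{equation}\label{K}
\pi_0(\cK)=0,\quad \pi_1(\cK)=H^2(\Sigma,\partial\Sigma;\Z),\quad \pi_2(\cK)\otimes\Q=H^1(\Sigma,\partial\Sigma;\Q).
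\end{equation}
So $\pi_1(\cK)$ is $\Z$ in type I and $\Z/2$ otherwise. It is generated by a loop supported on a small disk and its conjugate, given on the disk by a generator of $\pi_3(\SU_n)$. Let $x\in\pi_1(\cG)$ be the class of this loop, and let $C$ be the subgroup it generates.

Since $\pi_2$ of a Lie group vanishes, $\pi_2(\cL_i)$ is generated by $\pi_3$ of the fibre, placed on a small arc of $\gamma_i$. On these classes the boundary map of \eqref{restr} is, up to sign, the map to $\pi_3(\SU_n)$ followed by $\pi_3(\SU_n)\to\pi_1(\cK)$.

\medskip
\noindent{\it Quaternionic case.}

The groups $\cL_i$ are connected and simply connected, and $\pi_3(\Sp_{n/2})\to\pi_3(\SU_n)$ is an isomorphism. Thus $\SG$ is connected and simply connected. The image of $\Gamma$ in $\Lambda$ contains all $n$-th powers. It does not contain $-1$, because determinants equal $1$ on the real circles. Hence $\Gamma\cong\Z^g$.

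\medskip
\noindent{\it Real case.}

The image of $\pi_3(\SO_n)$ in $\pi_3(\SU_n)$ is $0$ for $n=2$, $4\Z$ for $n=3$, and $2\Z$ for $n\geq4$. This determines $C$. The groups $\pi_0(\cL_i)$ and $\pi_1(\cL_i)$ are the coinvariants and the invariants of the monodromy on $\pi_1(\SO_n)$. For $n\geq3$ both are $\Z/2$. For $n=2$ and $\gamma_i$ even, both are $\Z$. For $n=2$ and $\gamma_i$ odd, $\cL_i$ has two contractible components, those of $1$ and of $-1$.

Let $\tau_i$ generate the $i$-th factor of $\pi_0(\SG)=\prod\pi_0(\cL_i)$. It has a representative supported near $p_i$.

The surjection $\pi_1(\cG)\to\prod\pi_1(\cL_i)$ splits. Indeed, let $j=\min(n,3)$, and let $\cP_j$ be the group of paths in $\SU_j$ from $\SO_j$ to the identity. If $n\geq3$ or $\gamma_i$ is even, then near $\gamma_i$ the bundle $E$ has a summand $N\otimes\C^j$, with $N$ a real line bundle. Letting $\cP_j$ act on it across a collar gives a homomorphism $\cP_j\to\SG$, and $\pi_1(\cP_j)=\pi_1(\SO_j)$ maps isomorphically to $\pi_1(\cL_i)$. Let $x_i\in\pi_1(\cG)$ be the image of a generator.

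The map $\det:\Gamma\to\Lambda$ is split by letting $\cG_1$ act on a line subbundle. Define characters of $\Gamma$ by
$$v_i(a)=\big\langle w_2\big((\bE_a)_\R\big),[S^1\times\gamma_i]\big\rangle+t_i(E)s_i(a),$$
so that $v_i(\tau_j)=\delta_{ij}$. By the Whitney formula, the map
$$(\det,v):\Gamma\longrightarrow\Lambda\times(\Z/2)^r$$
is compatible with the inclusion $\cG(F)\subset\cG(E)$, for any subbundle $F$. A scalar $f\in\Lambda$, acting on $F$ only, has image
\begin{equation}\label{scalar}
\big(f^{\rk F},\ (s_i(f)\,t_i(F))_i\big).
\end{equation}

We collect these results.

\begin{prop}\label{gauge}
If $E$ is quaternionic, $\Gamma\cong\Z^g$ embeds in $\Lambda/\{\pm1\}$, and $\pi_1(\cG)=0$. If $E$ is real, then
$$
\begin{array}{lll}
\Gamma=\Lambda\times(\Z/2)^r,&\pi_1(\cG)=C\oplus(\Z/2)^r&\quad(n\geq3),\\[2pt]
\Gamma=(\Z/2)^b\times(\Z^c\rtimes\Lambda),\quad&\pi_1(\cG)=C\oplus\Z^c&\quad(n=2).
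\end{array}
$$
Here $f\in\Lambda$ acts on the factor $\Z$ of the even circle $\gamma_i$ by $(-1)^{s_i(f)}$. The group $C$ is $\Z/2$, except in type I, where it is $\Z/4$ for $n=3$ and $\Z$ for $n=2$. The map $(\det,v)$ is the abelianisation of $\Gamma$. If $F\subset E$ has rank at least two, $\pi_0(\cG(F))\to\Gamma$ is surjective.
\end{prop}

In the next two lemmas $E$ is real. A class $z\in\pi_1(\cG)=\pi_2(B\cG)$ gives a family $\bE$ over $S^2$. Put
$$\omega(z)=\big(w_2(\bE_{p_1}),\dots,w_2(\bE_{p_r}),\,w_2(\ind\bE)\big)\in(\Z/2)^{r+1}.$$

\begin{lem}\label{detect}
One has $\omega(x)=(0,\dots,0,1)$, and the kernel of $\omega$ is $2\pi_1(\cG)$. One has $\phi_E(\tau_i)=1$, and $(s_1,\dots,s_r,\phi_E):\Gamma\to(\Z/2)^{r+1}$ is surjective.
\end{lem}

\begin{proof}
The family defined by $x$ differs from a constant family by the Bott class on the product of $S^2$ with a disk, together with its conjugate. By excision, its reduced index is the real bundle underlying a generator of $\widetilde K(S^2)$, which has $w_2\neq0$. The first $r$ coordinates of $\omega(x_i)$ form the $i$-th basis vector. This gives the first assertion.

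Choose line subbundles $N,N'$ with $t_i(N)\neq t_i(N')$. Compose $h_i$, acting on $N$, with $h_i^{-1}$, acting on $N'$. The result has determinant one and is the identity on the other circles, so its class is a power of $\tau_i$. By \eqref{phi}, $\phi_E$ is $1$ on it. Hence $\phi_E(\tau_i)=1$. For surjectivity, use $\tau_1$ and the $h_i$ acting on $N$ if $r>0$, and a suitable $e_\delta$ acting on a line subbundle if $r=0$.
\end{proof}

\begin{lem}\label{action}
The conjugation action of $\Gamma$ fixes $x$. If $n=2$, an element of determinant $-1$ acts by $-1$ on $\pi_1(\cG)/C$, and $\tau_i\cdot x_i=x_i\pm2x$ for each even circle. If $n\leq3$, an involution in $\Gamma$ acts trivially on $\pi_2(\cG)\otimes\Q$.
\end{lem}

\begin{proof}
Conjugation acts trivially on $\pi_3(\SU_n)$, hence on the groups \eqref{K}. For $n=2$, an element of determinant $-1$ inverts each $\cL_i$. Next, $B\cP_2\simeq\SU_2/\SO_2=S^2$. Both $\tau_i$ and $x_i$ come from a generator of $\pi_1(\cP_2)$, the first running along $\gamma_i$ and the second along the parameter. Their commutator is the Samelson square of this generator. It corresponds in $\pi_3(S^2)=\pi_3(\SU_2)$ to the Whitehead square of the identity, which is twice a generator.

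For $n\leq3$, the group $\Or_n$ acts trivially on $\pi_3(\SO_n)$. So $\Gamma$ acts unipotently on $\pi_2(\cG)\otimes\Q$, by \eqref{restr}, and involutions act trivially.
\end{proof}

\section{Reducible connections}

In this section we exclude the case where $n=g=2$ and $k$ is odd, so that $\cN$ is simply connected.

\subsection{Reflections and the fundamental group}

For a smooth subbundle $F\subset E$ of slope $k/n$, let the \emph{reflection} $\rho_F\in\cG$ be $-1$ on $F$ and $1$ on $F^\perp$. Its fixed set in $\cN$ is $\cN(F)\times\cN(F^\perp)$, which is non-empty and path connected. Conversely, any $a\in\Stab(A)$ is joined within $\Stab(A)$ to the reflection in $\ker(a+1)$, by moving its other eigenvalues to $1$ along the shorter arcs.

Let $\Pi\subset\Gamma$ be the normal subgroup generated by the reflections, and let $H\subset\cG$ be its preimage. Then $H$ contains all stabilisers. Put
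$$\tM=\cN/H,\qquad Y=EH\times_H\cN .$$
The fibre of $Y\to\tM$ over the class of $A$ is $B\Stab(A)$. These fibres are connected, so $\pi_1(Y)=\Pi$ surjects onto $\pi_1(\tM)$. The reflections lie in the kernel, so $\tM$ is simply connected (compare \cite{Ar}). As $\Gamma/\Pi$ permutes its cells freely, $\tM$ is the universal cover of $\cM$. Hence
\begin{equation}\label{cover}
\pi_1(\cM)=\Gamma/\Pi,\qquad\pi_2(\cM)=H_2(\tM).
\end{equation}

\begin{prop}\label{pi1}
For quaternionic $E$, the space $\cM^0$ is simply connected. For real $E$, the group $\pi_1(\cM^0)$ is
\begin{itemize}
\item trivial if $r=0$ and $k_0$ is even, and $\Z/2$ if $r=0$ and $k_0$ is odd;
\item $\Z/2$ if $r>0$ and $m\geq2$;
\item $(\Z/2)^r$ if $r>0$, $m=1$ and $n\geq3$;
\item $(\Z/2)^{b-1}\times(\Z^c\rtimes\{\pm1\})$ if $m=1$ and $n=2$.
\end{itemize}
In the last case $\pi_1(\cM)=(\Z/2)^{b-1}\times(\Z^c\rtimes\Lambda)$. In all the others $\pi_1(\cM)\cong\Z^g\times\pi_1(\cM^0)$.
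\end{prop}

\begin{proof}
By \eqref{fixdet}, $\pi_1(\cM^0)=\Gamma^0/\Pi$, where $\Gamma^0=\det^{-1}\{\pm1\}$. In the quaternionic case $\Gamma^0$ is trivial. In the real case, $(\det,v)$ sends $\rho_F$ to $((-1)^{\rk F},t(F))$, by \eqref{scalar}.

If $r=0$, then $\Gamma^0=\{\pm1\}$. Degrees being even, a subbundle of slope $k/n$ and odd rank exists exactly when $k_0$ is even.

If $m=1$, then $\Pi$ is generated by $-1$. This class is non-trivial, because $n$ or $k$ is odd. For $n=2$ it is $(1,\dots,1)\in(\Z/2)^b$. (The groups $\Gamma^0$ are the semidirect products of \cite{Ba2}.)

Let $r>0$ and $m\geq2$. Every subbundle of slope $k/n$ is an orthogonal sum of subbundles of rank $n_0$ and degree $k_0$. The invariants $t$ of the latter fill the affine space
$$W=\{t\in(\Z/2)^r\ |\ \textstyle\sum t_i\equiv k_0\}.$$
The elements $((-1)^{n_0},t)$, $t\in W$, generate a subgroup of index two of $\{\pm1\}\times(\Z/2)^r$. For $n=2$, the normal subgroup $\Pi$ contains an element which inverts $\Z^c$, so it contains the kernel $2\Z^c$ of $(\det,v)$. Thus $\Gamma^0/\Pi=\Z/2$ for all $n$.

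Outside the last case, $\Gamma/\Pi$ is an abelian extension of $\Z^g$, so it splits.
\end{proof}

\subsection{Relations among the reflections}

In this subsection and the next two, we assume that $m\geq2$, and that $(n,g)\neq(2,2)$ if $E$ is real. Then $\pi_2(Y)=\pi_1(\cG)$, by Lemma \ref{conn}.

Filter $Y$ by the preimages of the skeleta of $\tM$. The resulting homology spectral sequence gives an exact sequence
\begin{equation}\label{five}
H_2(Y)\longrightarrow\pi_2(\cM)\longrightarrow P\longrightarrow\Pi^{ab}\longrightarrow0 .
\end{equation}
Here $P=E^2_{0,1}$ is the zeroth homology of $\tM$ with coefficients in the groups $\pi_0(\Stab(A))^{ab}$. In other words, $P$ is generated by symbols $[A,a]$, with $a\in\Stab(A)$, subject to the following relations. The symbol is additive in $a$ and vanishes on the identity component of $\Stab(A)$. It is invariant under $H$, and it is constant when $A$ moves along a path fixed by $a$.

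It follows that $P$ is generated by the classes $[F]=[A,\rho_F]$, and that $[F]$ depends only on the $H$--orbit of $F$. Moreover
\begin{equation}\label{rel}
2[F]=0,\qquad[F\oplus F']=[F]+[F'],\qquad[F]=0\ \text{ if $F$ is a double}.
\end{equation}
For the last relation, choose $A$ so that on $F$ it is induced by a connection on $F_0$. Let $K$ be the kernel of $P\to\Pi^{ab}$, and put
$$\kappa(\nu)=2^\nu-\nu-1 .$$

\begin{prop}\label{kernel}
The group $K$ is zero unless $E$ is real, $r>0$ and $m=2$. In that case $K=(\Z/2)^{\kappa(\nu)}$, where
$$\nu=\begin{cases}r-2&\text{if }b>0,\\ r-1&\text{if }b=0,\ n\geq4,\\ r&\text{if }b=0,\ n=2.\end{cases}$$
\end{prop}

\begin{proof}
The subbundles of the same topological type as $F$ form one $\cG$--orbit. Its $H$--orbits correspond to the cosets of the image of $\cG(F)\times\cG(F^\perp)$ in $\Gamma/\Pi$. For real $E$, Proposition \ref{gauge} shows that there is just one coset if $n\geq3$ or $r=0$.

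If $E$ is quaternionic, or if $r=0$ and $k_0$ is odd, every $F$ is a double, so $P=0$. If $r=0$ and $k_0$ is even, $P$ is generated by the class of one subbundle of rank $n_0$, so $P=\Pi=\Z/2$.

Let $E$ be real, with $r>0$ and $m\geq3$. Then $P$ is generated by the classes $[t]$, $t\in W$, of the subbundles of rank $n_0$. Since $m\geq3$, any two types $t,t'$ are realised by orthogonal subbundles. By \eqref{rel}, $[t]+[t']$ depends only on $t+t'$. So $t\mapsto[t]$ is an affine map, and $\dim P\leq r$. As $\Pi=(\Z/2)^r$, we get $K=0$.

Now let $m=2$, and call a subbundle of rank $n_0$ and degree $k_0$ a \emph{half}. The group $P$ is generated by $[E]$ and the $H$--orbits of halves. They have order at most two and satisfy $[F]+[F^\perp]=[E]$, with $[E]=0$ if $b=0$. We claim that there are no further relations. There is no quaternionic bundle of rank $n_0$ and degree $k_0$. So the stabilisers are $\{\pm1\}$, $\{\pm1\}^2$ and, only when $b=0$, $\U_1$ and $\Or_2$. The elements of $\Or_2\setminus\SO_2$ are conjugate under $\SO_2\subset H$. Hence the stated relations already make $a\mapsto[\ker(a+1)]$ a homomorphism on each stabiliser, trivial on its identity component. This proves the claim.

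For $n\geq4$ there are $2^{r-1}$ orbits of halves. For $n=2$, the group $\cG(F)\times\cG(F^\perp)$ surjects onto $\Lambda/\{\pm1\}$. Its elements in $\Gamma^0$ are, modulo $\rho_F$, the pairs $(f,f^{-1})$, for which $v_i=s_i(f)t_i(E)$. These all lie in $\Pi$ exactly when $b=0$. So for $n=2$ there are $2^{r-1}$ orbits if $b>0$, and $2^r$ if $b=0$.

If $b>0$, the involution $F\mapsto F^\perp$ changes $t(F)$, and $\dim P=2^{r-2}+1$. If $b=0$, one can rotate $F$ into $F^\perp$, and $\dim P$ is the number of orbits. Finally $\Pi^{ab}=(\Z/2)^r$, except when $n=2$ and $b=0$, where it is $(\Z/2)^{r+1}$; for $n=2$, see \eqref{Pi} below. Subtracting dimensions gives the result.
\end{proof}

\subsection{Tori of reducible connections}

It remains to find the image $I$ of $H_2(Y)$ in $\pi_2(\cM)$, and the extension
\begin{equation}\label{ext}
0\longrightarrow I\longrightarrow\pi_2(\cM)\longrightarrow K\longrightarrow0 .
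\end{equation}
In the quaternionic case $Y$ is $2$--connected, and $I=0$. So let $E$ be real.

Let $F$ have slope $k/n$, and let $a=(a_F,a')\in\cG(F)\times\cG(F^\perp)$. Join a point $A$ of $\cN(F)\times\cN(F^\perp)$ to $aA$ within that space. The reflection $\rho_F$ fixes this path and commutes with $a$. We obtain a map
$$T(F,a):S^1\times S^1\longrightarrow E\cG\times_\cG\cN ,$$
whose two circles represent $\rho_F$ and $a$, and whose projection to $\cM$ factors through the second circle. If $a\in H$, this torus lifts to $Y$, and its class maps to zero in $H_2(\tM)$.

On the torus, each of the classes $V=\bE_{p_i}$ and $V=\ind\bE$ has the form $V_F\otimes\lambda+V_{F^\perp}$, where $\lambda$ comes from the first circle and $V_F$, $V_{F^\perp}$ from the second. Therefore
\begin{equation}\label{w2}
\langle w_2(V),T(F,a)\rangle=w_1(V_F)(a_F)+\rk(V_F)\,w_1(V)(a).
\end{equation}

Call $E$ \emph{exceptional} if $n=2$, $X$ has type I, and all the circles are odd.

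\begin{lem}\label{spheres}
If $E$ is not exceptional, the map $\pi_2(Y)\to H_2(\tM)$ is zero.
\end{lem}

\begin{proof}
The map factors through the coinvariants $\pi_1(\cG)_\Pi$, which form a finite $2$--group. This is clear if $n\geq3$ or $r=0$. Otherwise $\Pi$ contains an element of determinant $-1$, so the coinvariants of $\pi_1(\cG)/C$ are killed by $2$. In type II, $2x=0$. In type I there is an even circle $\gamma_i$, and $\tau_i^2\in\Pi$ gives $4x=0$ in the coinvariants, by Lemma \ref{action}.

A subgroup of a finite abelian $2$--group which surjects onto its reduction mod $2$ is the whole group. By Lemma \ref{detect}, it is therefore enough to find classes $z$ in the kernel whose invariants $\omega(z)$ span the image of $\omega$.

Attaching a disk to one of the two circles of a torus gives a complex homotopy equivalent to $S^1\vee S^2$, in which the sphere is homologous to the torus. We can extend $T(F,a)$ over such a disk in two situations.
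\begin{enumerate}
\item $F$ is a double. Choose $A$ so that $\rho_F$ lies in the identity component of $\Stab(A)$, and fill the first circle in $B\Stab(A)$. The projection of the whole complex to $\cM$ still factors through a circle.
\item $a$ is trivial in $\Gamma$. Fill the second circle in $Y$.
\end{enumerate}
In both situations the sphere gives a class $z\in\pi_2(Y)$ which dies in $H_2(\tM)$. The last term of \eqref{w2} vanishes, in (1) because $\rk V_F$ is even, and in (2) because $a$ is trivial. Thus
$$\omega(z)=\big(s_1(a_F),\dots,s_r(a_F),\phi_F(a_F)\big).$$

If $m\geq3$ or $b=0$, then $E$ contains a double $F$ of rank $2n_0$ and degree $2k_0$. We use (1), with $a_F$ arbitrary, and conclude by Lemma \ref{detect} for $F$. If $m=2$, $b>0$ and $n\geq4$, let $F$ be a half. By Proposition \ref{gauge}, any $a_F$ can be completed to an $a$ which is trivial in $\Gamma$, and we conclude in the same way from (2).

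There remains the case $n=2$, $b>0$. Here $r\geq2$, and the image of $\omega$ consists of the vectors which vanish at the odd circles. Situation (2) applies to a half $F$ and $a=(f,f^{-1})$, whenever $s_i(f)=0$ for all odd circles. If $c>0$, take $f=h_i$ for the even circles, and halves with each of the two values of $t_i(F)$. If $c=0$, then $X$ has type II, and we take $f=e_\delta$ with $\delta$ reversing orientation. By \eqref{phi}, these classes suffice.
\end{proof}

\begin{prop}\label{Izero}
If $n\geq3$, or $r=0$, or $E$ is quaternionic, then $\pi_2(\cM)=K$.
\end{prop}

\begin{proof}
We may suppose $E$ real. By Lemma \ref{spheres} and Hopf's exact sequence
$$\pi_2(Y)\longrightarrow H_2(Y)\longrightarrow H_2(\Pi)\longrightarrow0,$$
the group $I$ is a quotient of $H_2(\Pi)$. If $r=0$, then $\Pi$ is cyclic and $H_2(\Pi)=0$. Otherwise $\Pi$ is abelian, and $H_2(\Pi)=\bigwedge^2\Pi$ is generated by the classes $\rho_F\wedge a$, with $\rk F=n_0$ and $a\in\Pi$. As $\rk F^\perp\geq2$, we can represent $a$ in $\cG(F^\perp)$. Then $\rho_F\wedge a$ is the class of $T(F,a)$, which dies in $\tM$.
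\end{proof}

\subsection{Rank two}

Let $E$ be real of rank two and even degree, with $r>0$. Use a half to split the determinant. Then $\Pi$ is the semidirect product of $\{\pm1\}$ with the subgroup of $\Z^c\times(\Z/2)^b$ on which the sum of the coordinates is even. Hence
\begin{equation}\label{Pi}
\Pi\cong D\times\Delta,\qquad\Delta=\Z^c\rtimes\{\pm1\},
\end{equation}
where $D$ is the group of vectors of even weight in $(\Z/2)^b$. For any half $F$, the elements of $D$ are represented by pairs $(f,f^{-1})\in\cG(F)\times\cG(F^\perp)$. An element of determinant $-1$ is determined up to conjugacy in $\Gamma$ by its image under $v$. So every element of $\Pi$ of determinant $-1$ is the class of a reflection in a half.

Suppose that four such reflections have product $1$ in $\Pi$. They define a map to $Y$ from a sphere with four holes. Move each boundary circle into a fibre $B\Stab(A_j)$, where it becomes the line in a standard $\RP^2\subset B\langle\rho_{F_j}\rangle$. We obtain a map $Q\to Y$, where $Q$ is the holed sphere with a disk attached to each boundary circle by a map of degree two. The generator $[Q]$ of $H_2(Q)=\Z$ is twice the holed sphere, minus the four disks. In $\tM$ each $\RP^2$ is collapsed to a point, so the holed sphere becomes a cycle. Thus
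\begin{equation}\label{half}
\text{the image of $[Q]$ lies in }2\pi_2(\cM).
\end{equation}

\begin{prop}\label{ranktwo}
Let $g\geq3$, and let $\nu$ be as in Proposition \ref{kernel}. If $E$ is not exceptional,
$$\pi_2(\cM)=\Z^{\binom c2}\oplus(\Z/2)^{\kappa(\nu)-\binom c2}.$$
If $E$ is exceptional, $\pi_2(\cM)$ is $\Z$ for $r=2$, and $\Z\oplus(\Z/2)^{\kappa(r-2)-1}$ for $r\geq4$.
\end{prop}

\begin{proof}
Suppose that $I$ is free of rank $\ell$ and contained in $2\pi_2(\cM)$. Then, by \eqref{ext}, $I=2\pi_2(\cM)$, and the torsion of $\pi_2(\cM)$ embeds in $K$. So $\pi_2(\cM)=\Z^\ell\oplus(\Z/2)^{\kappa(\nu)-\ell}$. We shall verify this supposition, except in the exceptional case with $r=2$.

\smallskip
\noindent{\it Subcase 1: $E$ is not exceptional.} As before, $I$ is a quotient of $H_2(\Pi)$. The tori $T(F,d)$, $d\in D$, generate the kernel of $H_2(\Pi)\to H_2(\Delta)$, by the K\"unneth formula. So $I$ is a quotient of $H_2(\Delta)$. The spectral sequence of the semidirect product gives $H_2(\Delta)=\bigwedge^2\Z^c$, since $H_2(\{\pm1\};\Z)$ and $H_1(\{\pm1\};\Z^c)$ vanish.

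Let $H$ act affinely on $\R^c$ through $\Delta$. Compact subgroups have non-empty convex fixed sets, so there is an equivariant map $\cN\to\R^c$. It induces compatible maps $Y\to B\Delta$ and $\tM\to\R^c/\Delta$. As $B\Delta\to\R^c/\Delta$ is a rational homology isomorphism, we get $I=\bigwedge^2\Z^c$.

Let $e,e'$ be two basis vectors of $\Z^c$. The four involutions $\xi\mapsto u-\xi$, for $u=0,e,e+e',e'$, have product $1$. The corresponding complex $Q$ has fundamental group $\langle e,e'\rangle\rtimes\{\pm1\}$. By Hopf's sequence for $Q$, the class $[Q]$ maps to $\pm e\wedge e'$. Now \eqref{half} gives $I\subset2\pi_2(\cM)$.

\smallskip
\noindent{\it Subcase 2: $E$ is exceptional.} Here $r=b$ is even, and after tensoring by a real line bundle we may take $k=0$. We have $\pi_2(Y)=\Z x$, and the tori $T(F,d)$ generate $H_2(\Pi)$. So $I$ is generated by the image of $x$.

We construct a class $u\in H^2(Y;\Z)$. On each circle, split $E_\R$ as $\R\oplus\lambda$. The inclusion of $\{\pm1\}^2$ in the gauge group of $\R\oplus\lambda$ is a homotopy equivalence. We may therefore replace $\cG$ by the subgroup preserving these splittings. Trivialise the complexifications of $\R$ and $\lambda$ along each circle, with Maslov indices $0$ and $1$. Identify $\Sigma$ with one half of $X$, cap it off by disks, and use the trivialisations to extend $E$ to a complex bundle on the resulting closed surface. Our gauge transformations extend by constant diagonal matrices. Let $u$ be the first Chern class of the complex index of the resulting family. By excision, $u(x)=\pm1$.

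The stabilisers are finite, so $H_2(Y;\Q)=H_2(\tM;\Q)$. Thus $I\cong\Z$, and a class $\alpha\in H_2(Y)$ maps to $\pm u(\alpha)$ times the generator. For $r=2$ we have $K=0$, and we are done.

Let $r\geq4$. Each $t\in W$ is realised by a half $F$ which agrees on every circle with $\R$ or with $\lambda$. It extends over the caps to a line bundle $\widehat F$ of degree $-|t|/2$, where $|t|$ is the number of non-zero coordinates of $t$. The reflection $\rho_F$ acts on the determinant of the index by $(-1)^{\chi(\widehat F)}$. So the value of $u$ mod $2$ on the corresponding $\RP^2$ is $|t|/2$, plus a constant independent of $t$. Take the four types
$$0,\qquad(1,1,0,0,\dots),\qquad(1,0,1,0,\dots),\qquad(0,1,1,0,\dots).$$
Their reflections have product $1$ in the abelian group $\Pi$. Modulo $2$, the class $[Q]$ is the sum of the four projective planes, so $u([Q])\equiv0+1+1+1$ is odd. By \eqref{half}, $I\subset2\pi_2(\cM)$.
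\end{proof}

\subsection{Rank two and genus two}

\begin{prop}\label{twotwo}
Let $E$ be real, with $n=g=2$ and $k$ even. If $r>0$, then $\pi_2(\cM)$ is zero for $b>0$, and $\Z^{2^r-1}$ for $b=0$. If $r=0$, it is zero for $k\equiv0$ mod $4$, and $\Z$ for $k\equiv2$ mod $4$.
\end{prop}

\begin{proof}
We tensor by a line bundle to reach degree zero. For $r=0$ and $k\equiv2$ mod $4$, this line bundle is quaternionic, so in this proof we allow quaternionic bundles on curves of type 0. Fix a real determinant $\xi$ of degree zero, taking $\xi=\cO$ if $b=0$. The complex moduli space with determinant $\xi$ is $\mathbb P^3$ \cite{NR}, and its real locus, being non-empty, is $\RP^3$. The spaces $M_\R$ and $M_{\mathbb H}$ of real and of quaternionic bundles with determinant $\xi$ embed in it \cite[Section 3]{BHH}. The space $M_\R$ is connected, since $\det:\Gamma\to\Lambda$ is onto.

A stable real point is real or quaternionic, and not both. A real point $L\oplus\xi L^{-1}$ carries both structures if $\sigma^*\overline L\cong\xi L^{-1}$. Otherwise its summands are distinct and invariant, and it carries only the structure which $L$ has. So $\RP^3=M_\R\cup M_{\mathbb H}$, a union of closed semialgebraic sets. If $b>0$, then $M_{\mathbb H}$ is empty and $\cM^0=\RP^3$.

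Let $\xi=\cO$. The intersection $S=M_\R\cap M_{\mathbb H}$ is the quotient by inversion of the group $\{L\,|\,\sigma^*\overline L\cong L^{-1}\}$. This group is the product of a two--torus with an elementary abelian $2$--group. It has as many components as the real Jacobian, namely $d=2^{r-1}$ if $r>0$ and $d=1$ if $r=0$ \cite{GH}. Thus $S$ consists of $d$ disjoint spheres.

If $r>0$, then $\pi_1(M_\R)=\Z/2$, and the components of $M_{\mathbb H}$ are $2$--connected, by Propositions \ref{pi1}, \ref{kernel} and \ref{Izero}. If $r=0$, then $\pi_1(M_\R)=0$ and $\pi_1(M_{\mathbb H})=\Z/2$. In particular $M_{\mathbb H}\neq S$. Also $M_\R\neq S$, since $M_\R$ contains $L\oplus L^{-1}$ for every $L\in J$. Hence both are proper subsets of $\RP^3$. By van Kampen's theorem, their fundamental groups inject into $\pi_1(\RP^3)$.

Denote preimages in $S^3$ by primes. The Mayer--Vietoris sequence reads
$$0\longrightarrow\Z\longrightarrow\Z^{2d}\longrightarrow H_2(M_\R')\oplus H_2(M_{\mathbb H}')\longrightarrow0,$$
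and the last group is free, by Alexander duality. If $r>0$, then $M_\R'$ is the universal cover of $M_\R$ and $H_2(M'_{\mathbb H})=0$. This gives $\Z^{2^r-1}$. If $r=0$, then $M_\R'$ consists of two copies of $M_\R$, and the total rank is one. So $\pi_2(M_\R)=0$ and $\pi_2(M_{\mathbb H})=\Z$.
\end{proof}

\section{The coprime case, and critical points of index three}

Let $m=1$, still excluding $n=g=2$. Then $E$ is real, all stabilisers are $\{\pm1\}$, and $-1$ is non-trivial in $\Gamma$. So $\cM$ has the same second homotopy group as $E\cG\times_\cG\cA^{ss}$. The inclusion of the latter in $E\cG\times_\cG\cA\simeq B\cG$ gives an exact sequence of $\Gamma$--modules
\begin{equation}\label{pair}
\pi_3(B\cG)\longrightarrow R\longrightarrow\pi_2(\cM)\longrightarrow\pi_1(\cG)\longrightarrow0,
\end{equation}
where $R=\pi_3(\cA,\cA^{ss})=H_3(\cA,\cA^{ss})$. If $\cN$ is $2$--connected, then $\pi_2(\cM)=\pi_1(\cG)$.

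By Lemma \ref{conn}, we are left with $r>0$ and $(n,g)=(2,3)$ or $(3,2)$. After dualising and tensoring we may take $k=-1$; for $n=2$ this does not alter $t(E)$. By \eqref{codim}, there is one stratum of codimension three. It consists of the extensions of a semistable bundle $F$ by a line bundle $L$ of degree zero. Let $\cA_t$ be the part on which $t(L)=t$. There are $2^{r-1}$ values of $t$. Each component of each $\cA_t$ contributes a summand $\Z$ to $R$ if its normal bundle is orientable, and a summand $\Z/2$ otherwise.

\subsection{The strata}

Let $J_t$ be the torus of real line bundles of degree zero and type $t$. Choose an index $j$, and a universal real line bundle $\bL$ on $J_t\times X$, trivial along $J_t\times\{p_j\}$. This identifies $\pi_1(J_t)$ with $\ker s_j\subset\Lambda$. Put
$$V_0=-\ind(\bL^{-1}\otimes E)\in KO(J_t),\qquad N=L^{-1}\otimes\det E .$$
Then $N$ has degree $-1$, and $t(N)=t(F)$.

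\begin{lem}\label{V0}
If $n=2$, then $w(V_0)=\prod(1+s_i)$, the product being over the odd circles of $E$. If $n=3$, then $w_1(V_0)=\phi_N$, and $w_2(V_0)\neq0$ exactly when $\gamma_j$ is the only odd circle of $F$.
\end{lem}

\begin{proof}
On a torus, mod $2$ classes of positive degree have square zero, so twice any virtual bundle has total class $1$. Smoothly, $E\cong\cO^{n-1}\oplus\det E$.

Let $n=2$. The bundle $\det E$ is smoothly that of a divisor $\sum d_ip_i$, with $d_i\equiv t_i(E)$. So $-V_0=2\ind\bL^{-1}+\sum d_i\,\bL^{-1}_{p_i}$, which gives the formula.

Let $n=3$. Then $w(V_0)$ is the total class of the rank two bundle with fibres $H^1(N)^\sigma$. The coboundary of the trivial line $N(p_j)|_{p_j}$ is a section of it. This section vanishes where $N(p_j)$ has a section, that is, at $N=\cO(-p_j)$. The zero is transverse: its derivative, followed by the isomorphism $H^1(\cO(-p_j))\to H^1(\cO)$, is up to sign the cup product with $1\in H^0(\cO)$. This point occurs in our family exactly when $t(F)=t(\cO(p_j))$.
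\end{proof}

\begin{lem}\label{R}
If $n=2$, then $R$ is a free module of rank $2^{r-1}$ over the group ring of $\Z^c\subset\Gamma$. If $n=3$, each $\cA_t$ is connected, and its normal bundle is orientable exactly when $X$ has type I and all circles are odd for $F$.
\end{lem}

\begin{proof}
By \eqref{stratum}, the components of $\cA_t$ correspond to the cosets of the image of
$$\Lambda\times\pi_0(\cG(F))\longrightarrow\Gamma .$$
The loops in $\cA_t$ realise exactly the pairs $(f,a_F)$ in the kernel. Along such a loop the normal bundle is $-\ind(L^{-1}\otimes F)$, which differs from $-\ind(L^{-1}\otimes E)$ by a trivial bundle. The smooth bundle $E$ is constant along the loop, so the orientation character is $\phi_{L^{-1}\otimes E}(f)$. As in Lemma \ref{V0}, this is $\sum t_i(E)s_i(f)$ for $n=2$, and $\phi_N(f)$ for $n=3$.

For $n=2$, split the determinant using $L$. The image is then $(\Z/2)^b\times\Lambda$, so $\Z^c$ permutes the components simply transitively. On the kernel, $s_i(f)=0$ for each odd circle, so the character vanishes.

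For $n=3$, the group $\pi_0(\cG(F))$ already surjects onto $\Gamma$. So $\cA_t$ is connected and every $f$ occurs. Since $\chi(N)=-2$, formulae \eqref{phi} show that $\phi_N=0$ exactly in the case stated.
\end{proof}

\subsection{Intersection numbers}

Let $Z$ be a closed connected three--manifold, or a complex $S^2\cup_qe^3$ whose three--cell is attached by a map of even degree $q$. Let $Z\to B\cG$ classify a family $\bE$. In general position, the family is unstable only at finitely many points in the interiors of three--cells, where it meets the strata $\cA_t$ transversally. Let $I_t(Z)\in\Z/2$ count the points on $\cA_t$. Then
\begin{equation}\label{porteous}
I_t(Z)=\langle w_{g+3}(V),[Z\times J_t]\rangle,\qquad V=-\ind(\bL^{-1}\otimes\bE).
\end{equation}
Indeed, $V$ has rank $g+2$ in both of our cases. By the Porteous formula for real Fredholm families \cite{Ko}, the right side counts the pairs $(z,L)$ with $H^0(L^{-1}\otimes\bE_z)\neq0$, provided that they are transverse. For such a pair, $\bE_z$ is unstable and $L$ is its destabilising subbundle. The exact sequence
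$$0\to H^1(\cO)\to H^1(L^{-1}\otimes\bE_z)\to H^1(L^{-1}\otimes F)\to0$$
shows that transversality of the pair is equivalent to transversality to $\cA_t$.

A class $z\in\pi_1(\cG)$ of even order $q$ extends to a map $S^2\cup_qe^3\to B\cG$. We may arrange that the two--sphere represents any given lift $\tilde z\in\pi_2(\cM)$. The three--cell then defines an element of $R$ which maps to $q\tilde z$. When the $\cA_t$ are connected, its coordinates mod $2$ are the numbers $I_t$.

\begin{lem}\label{count}
If $n=3$, then $I_t(Z)=0$ for every family over $Z=S^3$ or $Z=S^2\cup_qe^3$. If $n=2$ and $c=0$, and the family over $Z=S^2\cup_2e^3$ extends $x$, then $I_t(Z)=0$ for $r=1$, and $I_t(Z)=1$ for $r=3$.
\end{lem}

Note that if $n=2$ and $c=0$, then $r=b$ is odd. As $g=3$, the curve has type II, and $x$ has order two.

\begin{proof}
Write $V=V_0+V'$. Then $V'$ comes from $Z\wedge(J_t)_+$. Since $Z$ is a suspension, this space splits as a wedge of spaces $Z\wedge S^d$, one for each $d$--cell of the torus, with $d\leq3$. We have $\widetilde{KO}(Z\wedge S^d)=0$ for $d=2,3$, because $\widetilde{KO}(S^5)=\widetilde{KO}(S^6)=0$ and $\widetilde{KO}(S^4)$ has no torsion. So the slant product $w(V')/[Z]$ is a sum $\epsilon+\theta$ of classes of degrees $0$ and $1$, and
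\begin{equation}\label{It}
I_t(Z)=\big\langle\epsilon\,w_g(V_0)+\theta\,w_{g-1}(V_0),[J_t]\big\rangle .
\end{equation}
Here $\epsilon=\langle w_3(V'|_Z),[Z]\rangle$. The class $\theta$ extends to a character of $\Lambda$: let $L$ run through a loop of class $f$, and evaluate $w_4(V')$ on $Z\times S^1$.

For $f=-1$ we have $V'=V'|_Z\otimes\lambda$, of virtual rank zero, so $w_4(V')=w_3(V'|_Z)w_1(\lambda)$. Hence $\theta(-1)=\epsilon$. To find $\theta(h_i)=\theta(h_i^{-1})$, apply \eqref{local} to $L^{-1}\otimes\bE$. Let $U$ be the rank $n$ bundle $(L^{-1}\otimes\bE)_\R\otimes\lambda$ on $Z\times\gamma_i$, and let $U_0$ be the pull-back of its restriction to $\gamma_i$. Stiefel--Whitney classes are additive on a suspension, and classes pulled back from $Z$ have no $w_4$. As $w_4(U)=0$, we get
$$\theta(h_i)=w_4(U-U_0)=w_3(U)\,w_1(U_0).$$
This vanishes if $n=2$. If $n=3$, then $w_1(U_0)=t_i(F)+1$, so it vanishes when $\gamma_i$ is odd for $F$.

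Let $n=2$ and $c=0$, and take $j=1$. For $r=1$ we have $w(V_0)=1$, so $I_t(Z)=0$. For $r=3$, \eqref{It} is the value of $\theta s_2s_3$ on the three--torus. By Lemma \ref{detect} and the formula $w_3=Sq^1w_2$ on $Z$, we have $\epsilon=1$. On the loops $-h_1,h_2,h_3$, the classes $(\theta,s_2,s_3)$ take the values $(1,1,1)$, $(0,1,0)$ and $(0,0,1)$. So these classes are linearly independent, and their product is non-zero.

Let $n=3$. Since $r\leq3$, the bundle $F$ has one or three odd circles. If it has three, then $X$ has type I and $w(V_0)=1$, so $I_t(Z)=0$. Otherwise let $\gamma_j$ be its odd circle. Then
$$I_t(Z)=\epsilon+\langle\theta\phi_N,[J_t]\rangle .$$
The loop $-h_j\in\pi_1(J_t)$ corresponds to $[\gamma_j]\in H_1(X,\Z)^\sigma$, and it satisfies $\theta(-h_j)=\epsilon$ and $\phi_N(-h_j)=0$. If $X$ has type I and $r=1$, both this loop and $\phi_N$ are zero. In the other cases $\gamma_j$ does not separate $X$, and both are non-zero mod $2$. So in every case $-h_j$ is Poincar\'e dual to $\phi_N$ on the two--torus, and $I_t(Z)=\epsilon+\theta(-h_j)=0$.
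\end{proof}

\subsection{The second homotopy groups}

Write $\Z^{(\infty)}$ for the free abelian group of countably infinite rank.

\begin{prop}\label{three}
Let $m=1$ and $r>0$.

For $(n,g)=(2,3)$, the group $\pi_2(\cM)$ is $\Z^{(\infty)}$ in type I. In type II it is $\Z^{(\infty)}\oplus\Z/2$ if $c>0$, $\Z\oplus\Z/2$ if $r=b=1$, and $\Z^4$ if $r=b=3$.

For $(n,g)=(3,2)$, it is $(\Z/2)^{2r+1}$ in type II. In type I it is $\Z\oplus(\Z/2)^2$ if $r=1$, and $\Z\oplus\Z/4\oplus(\Z/2)^6$ if $r=3$.
\end{prop}

\begin{proof}
We first show that $\pi_3(B\cG)\to R$ is zero. For the summands $\Z/2$, this is Lemma \ref{count}. A component with orientable normal bundle contains a split connection on some $L\oplus F$. The involution $(-1,1)$ fixes this connection and acts by $-1$ on its three--dimensional normal space. So it changes the sign of the corresponding coordinate $\pi_3(B\cG)\to\Z$. By Lemma \ref{action} it acts trivially on $\pi_3(B\cG)\otimes\Q$, so the coordinate is zero. Thus \eqref{pair} is an extension of $\pi_1(\cG)$ by $R$. Let $\tilde x$ be a lift of $x$.

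\smallskip
\noindent{\it Rank two.} In type I, $r$ is even and $b$ is odd, so $c>0$. Both $R$ and $\pi_1(\cG)$ are then free, and $R$ has infinite rank. In type II, the torsion of $\pi_1(\cG)$ is generated by $x$, and $2\tilde x\in R$. If $\gamma_i$ is an even circle, then $(\tau_i-1)\tilde x\in R$, so $(\tau_i-1)(2\tilde x)\in2R$. By Lemma \ref{R}, $\tau_i-1$ is injective on $R/2R$. Hence $2\tilde x\in2R$, and the extension splits. If $c=0$, we use Lemma \ref{count}. For $r=1$, $R=\Z$ and the extension splits. For $r=3$, $R=\Z^4$ and $2\tilde x\notin2R$, so the extension is torsion free.

\smallskip
\noindent{\it Rank three.} By Lemma \ref{count}, a lift $\tilde z$ of an element of order two has $2\tilde z\in2R$, so it can be modified to have order two. In type II the extension therefore splits. There $r\leq2$, so $R=(\Z/2)^{2^{r-1}}=(\Z/2)^r$, which gives the result.

In type I, $R=\Z y$ if $r=1$, and $R=\Z y\oplus(\Z/2)^3$ if $r=3$. The $x_i$ lift to elements of order two, and Lemma \ref{count} gives $4\tilde x=2\beta y$ for some integer $\beta$. We must find the parity of $\beta$.

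The class $\tau_1$ can be represented in $\cG(F)$, and $\phi_{L^{-1}\otimes F}(\tau_1)=1$. So $\tau_1y=-y$. It follows that the element $\tau_1\tilde x-\tilde x$ of $R$ has $y$--coordinate $-\beta$. Now represent $x$ and $\tau_1$ with disjoint supports, inside an invariant disk around $p_1$. They commute, and so define a family over $Z=S^2\times S^1$. Its top cell represents $\pm(\tau_1\tilde x-\tilde x)$. Hence $\beta\equiv I_t(Z)$, where $t$ is the type corresponding to $y$.

Take $j=1$, so that $\bL$ is trivial over the product of $J_t$ with the disk. By excision, $V-V_0$ is the sum of a class from $S^2$ and a class from $S^1$. By Lemma \ref{detect}, these have non-zero $w_2$ and $w_1$ respectively. So \eqref{porteous} gives $\beta\equiv w_2(V_0)$. By Lemma \ref{V0}, $\beta$ is odd for $r=1$ and even for $r=3$. In the first case $\tilde x$ and $y$ generate $\Z\oplus\Z/2$, and in the second the extension splits.
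\end{proof}

\section{The homotopy groups of the moduli spaces}

Recall that $m=\gcd(n,k)$, that $b$ of the $r$ real circles are odd and $c$ are even, and that $\kappa(\nu)=2^\nu-\nu-1$. Put
$$G_{b,c}=(\Z/2)^{b-1}\times\big(\Z^c\rtimes\{\pm1\}\big).$$
On a curve of type 0, quaternionic bundles of degree $k$ are to be read as real bundles of degree $k+n(g-1)$.

\begin{thm}\label{main}
Let $g\geq2$, $n\geq2$ and $k\in\Z$. Let $\cM$ be the moduli space of polystable real or quaternionic bundles of rank $n$, degree $k$ and any given topological type. Let $\cM^0$ be a component of the corresponding space with fixed determinant. The groups $\pi_1(\cM^0)$ and $\pi_2(\cM^0)=\pi_2(\cM)$ are given by the following tables.

\begin{center}
\upshape\footnotesize
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l||c|c|}
\multicolumn{4}{c}{\bfseries The non-coprime case, $m\geq2$}\\ \hline
&&$\pi_1(\cM^0)$&$\pi_2(\cM^0)$\\ \hline\hline
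Quat., $r>0$&&$0$&$0$\\ \hline
Real, $r=0$&$k/m$ even&$0$&$0$\\
&$k/m$ odd, $(n,g)\neq(2,2)$&$\Z/2$&$0$\\
&$k/m$ odd, $n=g=2$&$\Z/2$&$\Z$\\ \hline
Real, $r>0$, $m\geq3$&&$\Z/2$&$0$\\ \hline
Real, $r>0$,&$b=0$&$\Z/2$&$(\Z/2)^{\kappa(r-1)}$\\
$m=2$, $n\geq4$&$b>0$&$\Z/2$&$(\Z/2)^{\kappa(r-2)}$\\ \hline
Real, $r>0$,&$b=0$, $g\geq3$&$\Z/2$&$\Z^{\binom r2}\oplus(\Z/2)^{\kappa(r)-\binom r2}$\\
$m=n=2$&$b=0$, $g=2$&$\Z/2$&$\Z^{2^r-1}$\\
&$b>0$; type II or $c>0$&$\Z/2$&$\Z^{\binom c2}\oplus(\Z/2)^{\kappa(r-2)-\binom c2}$\\
&type I, $b=r=2$&$\Z/2$&$\Z$\\
&type I, $b=r\geq4$&$\Z/2$&$\Z\oplus(\Z/2)^{\kappa(r-2)-1}$\\ \hline
\end{tabular}

\bigskip

\begin{tabular}{|l|l||c|c|}
\multicolumn{4}{c}{\bfseries The coprime case, $m=1$ (real bundles)}\\ \hline
&&$\pi_1(\cM^0)$&$\pi_2(\cM^0)$\\ \hline\hline
$n$ odd&type 0&$0$&$\Z/2$\\ \hline
$n\geq4$&types I, II&$(\Z/2)^r$&$(\Z/2)^{r+1}$\\ \hline
$n=3$, $g\geq3$&type I&$(\Z/2)^r$&$\Z/4\oplus(\Z/2)^r$\\
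&type II&$(\Z/2)^r$&$(\Z/2)^{r+1}$\\ \hline
$n=3$, $g=2$&type I, $r=1$&$\Z/2$&$\Z\oplus(\Z/2)^2$\\
&type I, $r=3$&$(\Z/2)^3$&$\Z\oplus\Z/4\oplus(\Z/2)^6$\\
&type II&$(\Z/2)^r$&$(\Z/2)^{2r+1}$\\ \hline
$n=2$, $g\geq4$&type I&$G_{b,c}$&$\Z^{c+1}$\\
&type II&$G_{b,c}$&$\Z^c\oplus\Z/2$\\ \hline
$n=2$, $g=3$&type I&$G_{b,c}$&$\Z^{(\infty)}$\\
&type II, $c>0$&$G_{b,c}$&$\Z^{(\infty)}\oplus\Z/2$\\
&type II, $b=r=1$&$\Z/2$&$\Z\oplus\Z/2$\\
&type II, $b=r=3$&$(\Z/2)^3$&$\Z^4$\\ \hline
$n=2$, $g=2$&type I, $r=1$&$\Z/4$&$0$\\
(from \cite{BH})&type II, $r=1$&$\Z$&$\Z$\\
&$r\geq2$, $b=1$&free of rank $r$&$\Z^{(\infty)}$\\
&$b=r=3$&$\Z^3$&$0$\\ \hline
\end{tabular}
\end{center}

\medskip
Unless $n=2$ and $k$ is odd, $\pi_1(\cM)\cong\Z^g\times\pi_1(\cM^0)$. If $n=2$ and $k$ is odd, then $\pi_1(\cM)$ is $(\Z/2)^{b-1}\times(\Z^c\rtimes\Lambda)$ for $g\geq3$, with the action given in Proposition \ref{gauge}, and it is an extension of $\Z^2$ by $\pi_1(\cM^0)$ for $g=2$.
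\end{thm}

\begin{proof}
Suppose first that $n=g=2$ and $k$ is odd. Baird and Hu \cite[Theorem 6.2]{BH} show that $\cM^0$ is the lens space $L(4,1)$ if $X$ has type I and $r=1$, the three--torus if $b=3$, and the connected sum of $r$ copies of $S^1\times S^2$ otherwise. This gives the last four lines. The extension comes from the determinant fibration.

In all other cases, the fundamental groups are those of Proposition \ref{pi1}. For $m\geq2$, the second homotopy groups are given by Propositions \ref{kernel}, \ref{Izero}, \ref{ranktwo} and \ref{twotwo}. For $m=1$, they are given by Proposition \ref{three} when $r>0$ and $(n,g)$ is $(2,3)$ or $(3,2)$, and otherwise by Lemma \ref{conn}, the sequence \eqref{pair} and Proposition \ref{gauge}.
\end{proof}

\end{document}
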